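\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}
\title{Weak Fragmentation and Its Universal Onset in Dipole-Conserving Bose-Hubbard Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the exact finite-size scaling function of the transition from strong to weak Hilbert-space fragmentation in dipole-conserving chains. For moves of range $r$ and zero dipole moment, the fraction of states in the largest Krylov sector converges to $\erf(\sqrt{3/2}\,\xi)$ for $\xi>0$ and to zero otherwise. Here $\xi=[N-L/(r-2)]/\sqrt{\chi L}$, and $\chi$ is the on-site number variance. We prove this law, with its dependence on the dipole moment, for every range and every on-site dimension for which the critical filling lies below half filling. It therefore covers bosons, spins, and fermions. For the Bose-Hubbard chain with three-site hopping, we also obtain the exact exponential rate at which the dominant sector fills the Hilbert space at every filling above one. At filling two, we find the exact number of Krylov sectors and the asymptotic number of frozen states.
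\end{abstract}

\maketitle

\section{Introduction}

An isolated many-body system can reach thermal equilibrium only if its dynamics explores the states allowed by its conservation laws. This assumption underlies the eigenstate thermalization hypothesis (ETH) \cite{Deutsch,Srednicki}, and kinetic constraints can invalidate it even without disorder.

Chains that conserve both charge and dipole moment are the standard example \cite{Sala,Khemani}. A symmetry sector of dimension $D$ splits into disconnected Krylov sectors, and we denote the dimension of the largest by $d_{\max}$. The fragmentation is called weak if $d_{\max}/D\to1$ and strong if $d_{\max}/D\to0$. Liu \cite{Liu} recently examined the dipole-conserving Bose-Hubbard chain with two bosons per site. Enumeration up to $L=13$ sites indicated weak fragmentation, and the number of frozen states was bounded by two products of Fibonacci numbers.

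The two regimes are separated by a freezing transition. Morningstar, Khemani, and Huse \cite{MKH} found it in a spin-1 chain and conjectured a correlation-length exponent of 2 from an approximate model of growing active blocks. For bosons with moves of range $r$, Pozderac \textit{et al.} \cite{Pozderac} obtained the critical filling $\nu_c=1/(r-2)$ and the same exponent. They also conjectured that $1-d_{\max}/D$ is exponentially small above $\nu_c$. Classen-Howes, Senese, and Prakash \cite{CSP} proved strong fragmentation below $\nu_c$ for every on-site dimension and derived critical exponents. They supported weak fragmentation above $\nu_c$ numerically and argued that the transition is universal. Closed formulas for $d_{\max}$ are known in the simpler East model \cite{WangYang}.

These works do not determine how $d_{\max}/D$ rises from 0 to 1 in a dipole-conserving chain. Is there a scaling function, and is it the same for bosons and spins? How fast does the ratio approach 1 at the filling of Ref.~\cite{Liu}? Bounded occupations are the main difficulty, because dense regions can jam as well as dilute ones.

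Here we answer these questions. Our main result, Theorem~\ref{thm:main}, gives the scaling function in closed form and proves its universality. The proof reduces the connectivity problem to the positivity of an integrated Brownian motion, for which a formula of McKean \cite{McKean} applies. Integrated random walks have been used before to count tournament score sequences \cite{DK}, which form one Krylov sector of the three-site boson chain at unit filling \cite{Pozderac}. For the chain of Ref.~\cite{Liu}, Theorem~\ref{thm:rate} gives the exact decay rate of $1-d_{\max}/D$.

Section~\ref{sec:model} defines the models. Section~\ref{sec:weak} treats the weakly fragmented Bose-Hubbard chain, and Sec.~\ref{sec:onset} treats the transition in general. The longer derivations are given in the Appendices.

\section{Dipole-conserving chains}\label{sec:model}

The Hamiltonian of Ref.~\cite{Liu} is
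\begin{equation}\label{H}
\hat H=-\sum_iJ_i\big(\hat b_i^\dagger\hat b_{i+1}^2\hat b_{i+2}^\dagger+\text{h.c.}\big)+\frac U2\sum_i\hat n_i(\hat n_i-1),
\end{equation}
with $J_i\neq0$, on an open chain $i=1,\dots,L$. It conserves
\begin{equation}
N=\sum_in_i,\qquad P=\sum_i\Big(i-\frac{L+1}2\Big)n_i .
\end{equation}
Krylov sectors are the connected components of the graph that the hopping term defines on Fock states.

More generally, we restrict the occupations to $0\le n_i\le S$, with $S\in\{1,2,\dots,\infty\}$. As in Ref.~\cite{CSP}, we allow every rearrangement of $r\ge3$ consecutive sites that conserves $N$ and $P$. Equation~(\ref{H}) generates the case $(r,S)=(3,\infty)$, and Ref.~\cite{MKH} studies $(4,2)$. We write
\begin{equation}
m=r-2,\qquad \nu_c=1/m,
\end{equation}
and assume $mS>2$, so that $\nu_c$ lies below half filling. This excludes only $(r,S)=(3,1)$, $(3,2)$, and $(4,1)$.

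An \textit{outward hop} moves two particles at distance at most $m-1$ one site each, away from each other. Its inverse is an \textit{inward hop}. For $S=\infty$ these hops generate all moves. Indeed, inward hops contract any configuration of $r$ sites to the unique one with the same charge and dipole moment that occupies one site or two adjacent sites.

We denote by $\PP$ the product measure with on-site weights proportional to $z^n$, $0\le n\le S$, where $z$ is chosen to give mean $\nu_c$. Its on-site variance is $\chi$. Thus $\chi=\nu_c(1+\nu_c)$ for $S=\infty$ and $\chi=\nu_c(1-\nu_c)$ for $S=1$. Conditioned on $(N,P)$, the measure $\PP$ is uniform on that symmetry sector. Throughout, $c$ denotes a positive constant independent of $L$ that may change from line to line.

\section{Weak fragmentation of the boson chain}\label{sec:weak}

\subsection{Conserved quantities and the number of blocks}

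We describe a Fock state by its particle positions $x_1\le\dots\le x_N$. A sequence $y_1\le\dots\le y_N$ in $\{1,\dots,L\}$ is \textit{extended} if $y_{j+1}-y_j\ge m$ whenever $y_j>1$ and $y_{j+1}<L$. These are the fully extended states of Refs.~\cite{Pozderac,CSP}. The following lemma holds for all $r$ and $S$. It is a version of the least action principle for sandpiles \cite{FLP}.

\begin{lemma}\label{lem:Q}
For every extended $y$, all moves conserve
\begin{equation}
Q_y(x)=\max_{0\le p\le N}T_p,\qquad T_p=\sum_{j\le p}(y_j-x_j).
\end{equation}
\end{lemma}

\textit{Proof.} It suffices to consider one outward hop with $S=\infty$. It lowers some $x_j>1$ and raises some $x_{j'}<L$. We choose the labels $j<j'$ so that the order is preserved. Then $T_p$ increases by one for $j\le p<j'$ and is otherwise unchanged.

If such a $p$ were a maximizer before the hop, we would have $y_p\ge x_p>1$ and $y_{p+1}\le x_{p+1}<L$. This would give
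\[
m\le y_{p+1}-y_p\le x_{j'}-x_j\le m-1,
\]
which is impossible. The maximum is therefore unchanged. $\square$

Let $h_x(s)=\sum_j\max(s-x_j,0)$. This function and the partial sums $\sum_{j\le p}x_j$ are Legendre transforms of each other. Hence
\begin{equation}\label{Leg}
Q_y(x)=\max_{0\le s\le L}\,[h_x(s)-h_y(s)].
\end{equation}

For $S=\infty$, repeated outward hops increase $\sum_jx_j^2$ and end in an extended state. Two extended states $y,y'$ in one Krylov sector satisfy $Q_y(y')=Q_{y'}(y)=0$, so they coincide. This recovers the labeling of Krylov sectors by extended states \cite{Pozderac,CSP}.

In the rest of this section we consider Eq.~(\ref{H}) with $L=2k+1$ and $P=0$. For $N=2L$, Appendix~\ref{app:count} shows that the number of Krylov sectors is
\begin{equation}\label{blocks}
\frac1{4k}\sum_{d\,|\,2k,\ d\ \text{odd}}\phi(d)\,2^{2k/d}\simeq\frac{2^{L-2}}{L-1},
\end{equation}
where $\phi$ is Euler's totient function. At $L=13$ this equals $(4096+32)/24=172$, the number found in Ref.~\cite{Liu}. The asymptotic growth rate is $\ln2\approx0.693$, compared with the fitted value $0.538$.

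\subsection{The dominant block}

For $\nu>1$ we define
\begin{align}
\Psi(\mu,\theta)&=-\int_0^1\ln\big(1-e^{-\mu-\theta\tau}\big)\,d\tau,\\
g(\nu)&=\min_{\mu,\theta>0}\big[\nu\mu+\theta/2+\Psi(\mu,\theta)\big],\label{g}\\
\kappa(\nu)&=(1+\nu)\ln(1+\nu)-\nu\ln\nu-g(\nu).
\end{align}

\begin{theorem}\label{thm:rate}
For the Hamiltonian (\ref{H}) with odd $L$, $P=0$, and $N/L\to\nu>1$, we have $\kappa(\nu)>0$ and
\begin{equation}
1-d_{\max}/D=e^{-\kappa(\nu)L+o(L)}.
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:count}. At $\nu=2$ the minimum lies at $\mu\approx0.074$ and $\theta\approx1.144$, which gives $\kappa(2)\approx0.267$.

\subsection{Frozen states}

Reference~\cite{Liu} bounds the number $C$ of frozen states at $(N,P)=(2L,0)$ by $C^-\le C\le C^+$. The bounds grow as $f_0^{L/2}$ and $f_0^L$, where $f_0$ is the golden ratio. Explicitly, $C^+=F_{k-3}F_k$, with Fibonacci numbers $F_0=1$, $F_1=2$. Appendix~\ref{app:count} closes this gap:
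\begin{equation}\label{frozen}
C=\frac{C^+}{L-1}\big[1+O(e^{-cL})\big]\simeq\frac{f_0^L}{5(L-1)}.
\end{equation}

\section{From strong to weak fragmentation}\label{sec:onset}

\subsection{The scaling function}

\begin{theorem}\label{thm:main}
Fix $r\ge3$ and $S\le\infty$ with $(r-2)S>2$. Consider symmetry sectors with $L\to\infty$ and
\begin{equation}\label{window}
\frac{N-\nu_cL}{\sqrt{\chi L}}\to\xi\in\mathbb R,\qquad\frac{P}{\sqrt{\chi L^3}}\to\eta\in\mathbb R .
\end{equation}
Then $d_{\max}/D\to\Phi(\xi,\eta)$, where
\begin{equation}\label{Phi}
\Phi(\xi,\eta)=\begin{cases}\erf\sqrt{\tfrac32(\xi^2-4\eta^2)},&\xi>2|\eta|,\\[2pt]0,&\xi\le2|\eta|.\end{cases}
\end{equation}
\end{theorem}

The model enters only through $\nu_c$ and $\chi$. At $P=0$ the transition has width $L^{-1/2}$ in the filling, so its finite-size correlation-length exponent is 2, and the critical filling itself has $d_{\max}/D\to0$. For Eq.~(\ref{H}) with $P=0$ and $0\le N-L=O(\sqrt L)$, the theorem reads
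\begin{equation}
\frac{d_{\max}}D=\erf\frac{\sqrt3\,(N-L)}{2\sqrt L}+o(1).
\end{equation}
For finite $S$, particle-hole symmetry gives the mirror law at filling $S-\nu_c$.

At fixed $N$, the variable $\eta$ is asymptotically Gaussian with variance $1/12$ (Appendix~\ref{app:limit}). For $\xi>0$, the average of $\Phi$ over $\eta$ is the probability that a standard planar Gaussian vector has squared length below $3\xi^2$. The fraction of all $N$-particle states that lie in the largest block of their own symmetry sector therefore tends to $1-e^{-3\xi^2/2}$.

The rest of this section proves Theorem~\ref{thm:main}.

\subsection{The height profile}

Let site $i$ occupy the real interval $[i-1,i]$. Let $E(s)$ be the linear interpolation of $\sum_{i\le s}(n_i-\nu_c)$, and put $f(s)=\int_0^sE$. For a segment $I=[s_0,s_1]$ of $t=s_1-s_0$ sites, define
\begin{equation}\label{ab}
\begin{gathered}
\sigma_I=[f(s_1)-f(s_0)]/t,\\
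a_I=\sigma_I-E(s_0),\qquad b_I=E(s_1)-\sigma_I .
\end{gathered}
\end{equation}
The excess charge of $I$ is $M_I=a_I+b_I$. Both $a_I$ and $b_I$ are fixed by the charge and dipole moment of $I$, so moves inside $I$ conserve them. For the whole chain,
\[
a=\frac{N-\nu_cL}2-\frac PL,\qquad b=\frac{N-\nu_cL}2+\frac PL .
\]
The height profile is
\begin{equation}
w(s)=as-f(s),\qquad w(0)=w(L)=0 .
\end{equation}

Set $u=\xi/2-\eta$ and $v=\xi/2+\eta$. Let $W$ be an integrated standard Brownian motion conditioned on $W(0)=W(1)=0$, $W'(0)=u$, and $W'(1)=-v$. Appendix~\ref{app:limit} establishes the following facts.

\begin{lemma}\label{lem:W}
Assume (\ref{window}). Then $\PP(N,P)\ge cL^{-2}$. For a uniform state of the sector, $w(L\tau)/\sqrt{\chi L^3}$ converges in law to $W$ in $C^1[0,1]$. The law of $\min W$ has no atom below zero, and
\begin{equation}\label{pos}
\Pr(W\ge0)=\Pr\big(W>0\text{ on }(0,1)\big)=\Phi(\xi,\eta).
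\end{equation}
\end{lemma}

\subsection{Upper bound}

Let $y_j$ be the point of $[1,L]$ closest to $m(j-\lfloor a\rfloor)$. This sequence is extended and depends only on the symmetry sector.

Since $a,b=O(\sqrt L)$, the number of $y_j\le s$ equals $a+\nu_cs+O(1)$, except within $O(\sqrt L)$ of the walls, where the error is $O(\sqrt L)$. The number of $x_j\le s$ differs from $E(s)+\nu_cs$ by at most $n_{\lceil s\rceil}$. Integrating over $s$ gives $h_x-h_y=-w+O(L)$. By Eq.~(\ref{Leg}),
\begin{equation}
Q_y(x)=-\min w+O(L),
\end{equation}
uniformly in $x$.

By Lemma~\ref{lem:Q}, each Krylov sector thus confines $\min w/\sqrt{\chi L^3}$ to an interval of length $O(L^{-1/2})$. Hence $\limsup d_{\max}/D$ is at most the mass of the largest atom of $\min W$. By Lemma~\ref{lem:W}, this mass is $\Phi(\xi,\eta)$.

\subsection{Lower bound}

We use reference configurations of a segment, called \textit{words} in the letters $A$ and $B$.
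\begin{itemize}
\item For $m=1$, each site of a word holds one particle (letter $A$) or two (letter $B$).
\item For $m\ge2$, both end sites are occupied, and consecutive particles are at distance $m$ (letter $A$) or $m-1$ (letter $B$).
\end{itemize}
A segment is \textit{liquid} if hops inside it, respecting $n_i\le S$, can turn its configuration into a word. The next two lemmas are proved in Appendices~\ref{app:liquid} and \ref{app:growth}.

\begin{lemma}\label{lem:words}
Two words on the same segment with equal charge and dipole moment are connected by allowed hops inside the segment.
\end{lemma}

\begin{lemma}\label{lem:growth}
Outside an event of $\PP$-probability $o(L^{-2})$, the whole chain is liquid whenever
\begin{equation}\label{margin}
w(s)>\frac{10\,s(L-s)}{\sqrt L\,\ln L}\quad\text{for all }0<s<L .
\end{equation}
\end{lemma}

By Lemma~\ref{lem:words}, the liquid states of a symmetry sector lie in a single Krylov sector. The exceptional event of Lemma~\ref{lem:growth} has probability $o(1)$ in the symmetry sector, because $\PP(N,P)\ge cL^{-2}$.

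Fix $\delta>0$. The condition $\inf_\tau W(\tau)/[\tau(1-\tau)]>\delta$ is open among $C^1$ functions that vanish at both ends. For large $L$, this condition on the rescaled profile implies (\ref{margin}). Therefore
\begin{equation}
\liminf\frac{d_{\max}}D\ge\Pr\Big(\inf_\tau\frac{W(\tau)}{\tau(1-\tau)}>\delta\Big).
\end{equation}
If $u,v>0$, the right side tends to the probability (\ref{pos}) as $\delta\to0$. Otherwise $\Phi=0$ and the upper bound suffices. This proves Theorem~\ref{thm:main}.

\section{Conclusions}

The onset of weak fragmentation in open dipole-conserving chains follows one scaling function, Eq.~(\ref{Phi}), whatever the range and the on-site dimension, provided $(r-2)S>2$. Jamming of dense regions does not alter it. For the Bose-Hubbard chain at $(N,P)=(2L,0)$, the fraction of states outside the dominant block decays at the rate $\kappa(2)\approx0.267$. The numbers of blocks and of frozen states grow at the rates $\ln2$ and $\ln f_0$.

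These results concern connectivity in the Fock basis, so they hold for every $U$ and all nonzero $J_i$. They do not decide whether ETH holds inside the dominant block. They do show that the small blocks contain too few states to account, at large $L$, for the nonergodic behavior of typical states reported at small $J/U$ in Ref.~\cite{Liu}.

\appendix

\section{Counting in the three-site boson chain}\label{app:count}

Here $L=2k+1$, and we label the sites $0,\dots,2k$. The condition $P=0$ becomes $\sum_iin_i=Nk$.

\textit{Number of blocks.} Let $N=2L$. An extended state has $n_i\in\{0,1\}$ in the bulk $0<i<2k$. The conservation laws fix
\[
n_{2k}=L-\frac1{2k}\sum_{0<i<2k}in_i
\]
and the mirror expression for $n_0$. Both are positive. They are integers exactly when $2k$ divides the bulk sum.

The number of blocks is therefore the average of $\prod_{i=1}^{2k-1}(1+\omega^i)$ over the $2k$-th roots of unity $\omega$. For $\omega$ of order $d$, the product is $2^{2k/d-1}$ if $d$ is odd and zero if $d$ is even. This gives Eq.~(\ref{blocks}).

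\textit{Frozen states.} As shown in Ref.~\cite{Liu}, a frozen state has a binary bulk with $n_in_{i+2}=0$ and $n_2=n_{2k-2}=0$, and there are $C^+$ such patterns. The only further condition is the divisibility just found. Thus $2kC/C^+=\sum_\omega\langle\omega^{\sum in_i}\rangle$, where the average is over bulk patterns.

For $\omega\ne1$, at least a third of the residues $i$ have $\operatorname{Re}\omega^i\le0$. Select $ck$ such sites at distance at least 5 from each other and from the walls. Call a selected site free if $n_{i\pm2}=0$. Every site is empty with probability at least $1/2$, given all other sites. Hence each selected site is free with probability at least $1/4$, given the status of the others.

Given the unselected occupations, the free sites are independent fair bits. Each contributes a factor of modulus $|1+\omega^i|/2\le2^{-1/2}$. The average is therefore at most $e^{-cL}$ in modulus, which proves Eq.~(\ref{frozen}).

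\textit{Proof of Theorem~\ref{thm:rate}.} With $n(\tau)=(e^{\mu+\theta\tau}-1)^{-1}$, the stationarity conditions for Eq.~(\ref{g}) are $\int_0^1n=\nu$ and $\int_0^1\tau n=1/2$. The first gives
\[
e^{-\mu}=\frac{1-e^{-\nu\theta}}{1-e^{-(\nu+1)\theta}} .
\]
Along this curve $\int\tau n$ goes from $\nu/2$ to $0$ as $\theta$ goes from $0$ to $\infty$, so a solution with $\mu,\theta>0$ exists. By strict convexity it is the unique minimizer. Comparison with the point $\theta=0$, $\mu=\ln(1+1/\nu)$ gives $\kappa>0$.

Let $y$ be the reflection-symmetric extended state with all bulk sites singly occupied, except that the central site is empty if $N$ is even. We claim that its Krylov sector is $\{x:Q_y(x)=0\}$. By Lemma~\ref{lem:Q}, it suffices to show that an extended $y'$ in the symmetry sector with $Q_y(y')=0$ equals $y$.

By Eq.~(\ref{Leg}), $h_y-h_{y'}$ is nonnegative on the sites. It is integer valued and vanishes at both walls. Its second difference at a bulk site is $n_i(y)-n_i(y')\ge-\delta_{ik}$. If its maximum were positive, the second differences over a maximal run of maximizers would sum to at most $-2$. Hence $h_y=h_{y'}$, and the claim follows. Let $R$ be the number of states with $Q_y(x)>0$.

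\textit{Upper bound on $R$.} For such a state, let $p$ maximize $T_p$. Then $0<p<N$, $x_p\le y_p$, and $x_{p+1}\ge y_{p+1}$. Put $t=y_p$ and $t'=2k-y_{p+1}$, so that $t+t'\le2k$. Since $T_p>0=T_N$, both $t$ and $t'$ are positive.

The first $p$ particles lie in $\{0,\dots,t\}$, and their positions sum to at most $\sum_{j\le p}y_j\le t(t+1)/2$. With the minimizing $\mu$ and $\theta$, the number of such arrangements is at most
\[
\frac{e^{\mu p+\theta(t+1)/2}}{\prod_{i=0}^t(1-e^{-\mu-\theta i/t})}=O\big(e^{\mu p+t(\theta/2+\Psi)}\big).
\]
The mirror bound holds for the other $N-p$ particles, with $t'$ in place of $t$. Multiplying and summing over $p$ gives $R\le e^{Lg+o(L)}$.

\textit{Lower bound on $R$.} We use the tilted measure familiar from the counting of partitions in a box \cite{MPP}. Fix $\epsilon>0$ and put $t=\lfloor(1-\epsilon)k\rfloor$. Give the sites $0\le i\le t$ independent occupations with weights $e^{-(\mu+\theta i/t)n_i}$.

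By Chebyshev's inequality, $\sum n_i=\nu t+O(t^{2/3})$ and $\sum in_i=t^2/2+O(t^{5/3})$ with probability tending to one. Each such configuration has probability $e^{-tg+o(t)}$. By the pigeonhole principle, $e^{tg-o(t)}$ of them share the values of both sums.

Add particles on site 0 to reach $\lfloor N/2\rfloor$ particles. Place one of these configurations on the left and the mirror image of any of them on the right, with one central particle if $N$ is odd. The resulting state has $P=0$ and
\[
T_{\lfloor N/2\rfloor}=k(k-1)/2-\sum_{i\le t}in_i>0 .
\]
Hence $R\ge e^{(1-\epsilon)Lg-o(L)}$.

The same pairing, applied to all arrangements of $\lfloor N/2\rfloor$ particles on $k$ sites, bounds $D$ from below. Together with $D\le\binom{N+L-1}N$, it gives
\[
L^{-1}\ln D\to(1+\nu)\ln(1+\nu)-\nu\ln\nu .
\]
Thus $R/D=e^{-\kappa L+o(L)}\to0$. The sector of $y$ is then the largest one for large $L$, which proves the theorem. $\square$

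\section{Scaling limit of the height profile}\label{app:limit}

We prove Lemma~\ref{lem:W}. Limit theorems for walks with fixed endpoint and area are standard \cite{DH,ADL}, and we include the short argument needed here.

\textit{Convergence.} The occupations 0 and 1 both have positive probability. The characteristic function of $(\sum_jn_j,\sum_jjn_j)$ at $(\theta_1,\theta_2)\in[-\pi,\pi]^2$ therefore has modulus at most
\[
\exp\Big(-c\sum_{j=1}^L[1-\cos(\theta_1+j\theta_2)]\Big).
\]
For $|\theta_2|\ge1/L$, the sum is at least $L-|\sin(L\theta_2/2)/\sin(\theta_2/2)|\ge cL$. Otherwise it is at least $c(L\theta_1^2+L^3\theta_2^2)$. Fourier inversion, the central limit theorem, and dominated convergence give
\begin{equation}\label{LLT}
\chi L^2\,\PP(N,P)=\frac{\sqrt3}\pi\,e^{-\xi^2/2-6\eta^2}+o(1),
\end{equation}
uniformly in the sector. In this formula $\xi$ and $\eta$ stand for the ratios in (\ref{window}).

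Fix $\tau<1$. On the first $\lfloor\tau L\rfloor$ sites, the density of the conditioned law relative to $\PP$ is a ratio of two probabilities of the form (\ref{LLT}). It is bounded. As a function of the rescaled values of $E$ and $f$ at $\tau L$, it converges locally uniformly to the corresponding Gaussian ratio.

By Donsker's theorem, $E(L\,\cdot)/\sqrt{\chi L}$ then converges on $[0,\tau]$ to a Brownian motion on $[0,1]$ conditioned to have endpoint $\xi$ and integral $u$. The reflected argument gives tightness near the right wall. Integrating once gives the convergence to $W$ in $C^1$.

\textit{Absence of atoms.} The function $\psi(\tau)=\tau^2(1-\tau)^2$ vanishes with its derivative at both ends, so it lies in the Cameron-Martin space of $W$. We can therefore write $W=\widetilde W+Z\psi$, where $Z$ is a nondegenerate Gaussian variable independent of $\widetilde W$.

Fix $\widetilde W$ and a level $l\le0$. Since $\psi>0$ on $(0,1)$, there is at most one value of $Z$ for which $\min W=l$ and this minimum is attained in $(0,1)$. This excludes negative atoms and proves the first equality in (\ref{pos}).

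\textit{Positivity.} Start an integrated Brownian motion at position 0 with velocity $u>0$. The density of its position and velocity at time $t$, evaluated at $(0,-v)$, is
\[
p_t=\frac{\sqrt3}{\pi t^2}\,e^{-2(u^2-uv+v^2)/t}.
\]
McKean \cite{McKean} showed that the time $t$ and speed $v$ of its first return to 0 have joint density
\[
v\,p_t\erf\sqrt{6uv/t}.
\]
See also Ref.~\cite{Burkhardt}, where the noise variance is 2.

By the weighted Kac-Rice formula \cite{AW}, the same density equals $v\,p_t$ times the probability that the path pinned at $(0,-v)$ is positive on $(0,t)$. That probability is thus $\erf\sqrt{6uv/t}$ for almost all $(t,v)$.

By scaling, the probability depends only on $u/\sqrt t$ and $v/\sqrt t$. It is nondecreasing in both, because $W$ equals $u\tau(1-\tau)^2+v\tau^2(1-\tau)$ plus a centered process whose law does not involve $u$ or $v$. The identity therefore holds for all $u,v>0$, and the probability vanishes if $u\le0$ or $v\le0$. Since $6uv=\frac32(\xi^2-4\eta^2)$, Eq.~(\ref{pos}) follows. $\square$

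\section{Liquid segments}\label{app:liquid}

Let a word contain $\alpha$ letters $A$ and $\beta$ letters $B$. Let $\lambda$ count the pairs with an $A$ to the left of a $B$, and put $\bar\lambda=\alpha\beta-\lambda$. The length and charge of the segment fix $\alpha$ and $\beta$. The exchange $AB\to BA$ lowers both $\lambda$ and the dipole moment by one, so the dipole moment fixes $\lambda$. Every integer $0\le\lambda\le\alpha\beta$ occurs.

\textit{Proof of Lemma~\ref{lem:words}.} Give letter $j$ the height $z_j=n_j-1$ if $m=1$, and $z_j=m-(x_{j+1}-x_j)$ if $m\ge2$. Thus $A$ has height 0 and $B$ has height 1. If $z_j\ge1$, an outward hop \textit{topples} letter $j$: it lowers $z_j$ by two and raises $z_{j\pm1}$ by one.

Suppose that $(z_{j-1},z_j)=(0,1)$ and $(z_{j'},z_{j'+1})=(1,0)$ with $j<j'$. Topple $j,j+1,\dots,j'$ in this order. The net effect is to reverse these two pairs and leave all other letters unchanged.

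During the process all heights stay in $[-1,2]$, and at most one equals 2. The occupations are therefore at most 3 for $m=1$, at most 2 for $m=2$, and at most 1 for $m\ge3$. This is allowed because $mS>2$.

Each such process increases $\sum_jj^2z_j$. Repeating it leads to a word with at most one $B$ between its first and last $A$. If $\alpha=0$ there is only one word. Otherwise the final word has $\lambda=\alpha l+l'$, where $l$ counts its trailing letters $B$, and $l'<\alpha$ counts the letters $A$ before the interior $B$, with $l'=0$ if there is none. It is therefore determined by $(\alpha,\beta,\lambda)$. $\square$

\begin{lemma}\label{lem:absorb}
There is a constant $C_0\ge1$, depending only on $m$, with the following property. Let $I$ be a liquid segment of $t$ sites with
\begin{equation}\label{robust}
\min(a_I,b_I)\ge C_0\,(1+n+M_I^2/t)
\end{equation}
for some integer $n\ge0$. Then the union of $I$ with an adjacent site holding $n$ particles is liquid. So is the union of $I$ with an adjacent liquid segment.
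\end{lemma}

\textit{Proof.} By reflection we may work at the right end of $I$. First turn $I$ into a word. A letter $A$ covers $m$ sites and carries no excess charge, while a letter $B$ carries excess $1/m$. Hence $\beta=mM_I+O(1)$.

In the integral $ta_I=\int_I[E(s)-E(s_0)]\,ds$, the letters $A$ contribute $\bar\lambda+O(t)$ and the rest contributes $O(\beta^2+t)$. The same argument applies to $b_I$, so
\begin{equation}\label{lam}
\bar\lambda=ta_I+O(t+M_I^2),\qquad\lambda=tb_I+O(t+M_I^2).
\end{equation}

Consider a word of at most $t$ letters with $\min(\lambda,\bar\lambda)\ge2t$. We claim that it can be rearranged to end in either $BAA$ or $ABB$. Give the parameters of this suffix the subscript 0, so that $\alpha_0,\beta_0\le2$. Since $\alpha\beta\ge4t$, both $\alpha'=\alpha-\alpha_0$ and $\beta'=\beta-\beta_0$ are positive. The prefix must have
\begin{align*}
\lambda'&=\lambda-\lambda_0-\alpha'\beta_0\ge\lambda-2t\ge0,\\
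\alpha'\beta'-\lambda'&=\bar\lambda-\bar\lambda_0-\beta'\alpha_0\ge\bar\lambda-2t\ge0 .
\end{align*}
Such a prefix exists, and Lemma~\ref{lem:words} proves the claim. We use it whenever one of these suffixes is needed below.

For $m=1$, two inward hops act on the suffix $BAA$ and the adjacent site as
\[
(2,1,1,n)\to(2,0,3,n-1)\to(1,2,2,n-1).
\]
Repeating this step empties the site. The inverse step $(1,2,2,0)\to(2,1,1,1)$ then extends the word over it. Two adjacent words already form a word.

For $m\ge2$, two inward hops act on the last four particle positions as
\begin{align*}
(0,m-1,2m-1,3m-1)&\to(0,m-1,2m,3m-2)\\
&\to(0,m,2m-1,3m-2).
\end{align*}
This \textit{retraction} replaces $BAA$ by $ABB$ and shortens the word by one site. A double occupation occurs only for $m=2$, where $S\ge2$.

After $m$ retractions, the last particle is at distance $m+1$ from the adjacent site, and the last letter is $B$. An inward hop with a particle of that site replaces this letter by $AB$. We again have a word on $I$, with one more particle. Repeating this empties the site, and one inverse retraction extends the word over it. To join an adjacent word instead, we retract $m-2$ times, which leaves a gap $m-1$ between the two words.

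In each case there are at most $(m+1)(n+1)$ steps. Each changes or appends at most three letters, so it changes $\lambda$ and $\bar\lambda$ by at most $3t$. By Eqs.~(\ref{robust}) and (\ref{lam}), both stay above $2t$ if $C_0$ is large enough. $\square$

Call a segment $I$ of $K$ sites \textit{good} if it is liquid and $a_I,b_I\ge\sqrt K/10$.

\begin{lemma}\label{lem:good}
There is a constant $C_1$ such that, for large $K$, a segment of $K$ sites is good with $\PP$-probability at least $K^{-C_1}$.
\end{lemma}

\textit{Proof.} Put $\epsilon=1/(100C_0)$. There are arbitrarily long words with $E(s)=\sqrt s+O(1)$, where the error depends only on $m$. To build one, append $B$ when $E$ is below $\sqrt s$ and $A$ otherwise. Require the first $K_0$ sites to form such a word, with $K_0$ large and fixed.

For each $t=2^jK_0<K$, require also that
\[
\sup_{t\le s\le2t}\big|E(s)-E(t)-\sqrt s+\sqrt t\,\big|\le\epsilon\sqrt t/5 .
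\]
These $O(\ln K)$ events are independent. By Donsker's theorem their probabilities are bounded below by a positive constant. All requirements therefore hold with probability at least $K^{-C_1}$.

Summing the errors gives $|E(s)-\sqrt s|\le\epsilon\sqrt s+O(1)$ for $s\le K$. For $I=[0,t]$ with $K_0\le t\le K$, it follows that
\[
\min(a_I,b_I)\ge(\tfrac13-2\epsilon)\sqrt t-O(1)\ge\sqrt t/10
\]
and $M_I^2/t\le2$. For $t<K$ we also have $n_{t+1}\le2\epsilon\sqrt t+O(1)$. Thus (\ref{robust}) holds with $n=n_{t+1}$, and Lemma~\ref{lem:absorb} shows by induction that $[0,K]$ is liquid. $\square$

\section{Growth from sparse seeds}\label{app:growth}

We prove Lemma~\ref{lem:growth}. The picture of growing and merging active blocks comes from the approximate model of Ref.~\cite{MKH}. Here each step is justified by Lemma~\ref{lem:absorb}. We start from a sparse set of seeds, so that the charge left unused by the growth is $o(\sqrt L)$.

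\textit{Seeds.} Put
\begin{equation}
\Lambda=\ln L,\qquad K=\lceil\Lambda^{20}\rceil,\qquad q=K\Lambda^{-6}L^{-1/2}.
\end{equation}
Divide the chain into cells of $K$ sites and a shorter remainder. Declare each good cell a \textit{seed} independently with probability $\rho=q/\PP(\text{good})$. By Lemma~\ref{lem:good}, $\rho=L^{-1/2+o(1)}$. Each cell is then a seed with probability $q$, independently of the others.

By the Chernoff and Bernstein inequalities, the following two statements hold except with probability $o(L^{-2})$:
\begin{enumerate}
\item[(i)] The number $N_s$ of seeds is at most $2\sqrt L\,\Lambda^{-6}$.
\item[(ii)] Every segment $I$ of $t$ sites has $|M_I|\le\Lambda^2\sqrt t$. In particular, $n_i\le\Lambda^2+1$ for all $i$.
\end{enumerate}

\textit{Growth.} Start with the seeds as a family of segments. Apply the following rules one at a time in a fixed order, with priority for the first, until none applies:
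\begin{enumerate}
\item Merge two adjacent segments.
\item If $b_I\ge2\Lambda^5$ and $I$ does not touch the right wall, add the next site on the right.
\item If $a_I\ge2\Lambda^5$ and $I$ does not touch the left wall, add the next site on the left.
\end{enumerate}
All quantities are evaluated on the original configuration.

Every segment keeps $a_I,b_I\ge\Lambda^5$. This holds for the seeds. Adding a site with excess $e=n-\nu_c\ge-1$ on the right gives
\[
a'=a_I+\frac{b_I+e/2}{t+1}\ge a_I,\qquad b'=\frac{tb_I+(t+\frac12)e}{t+1}\ge\Lambda^5 .
\]
Growth to the left is symmetric. If $I$ merges with a segment $I'$ on its right, then $\sigma_{I'}-\sigma_I=b_I+a_{I'}>0$. The new chord slope lies between these two, so the union has $a\ge a_I$ and $b\ge b_{I'}$.

Under (ii), condition (\ref{robust}) therefore holds at every step for large $L$. All final segments are liquid. Let $V$ be the set of sites that they do not cover. If $V$ is empty, the segments have merged into one, and the chain is liquid. It remains to show that (\ref{margin}) fails if $V$ is nonempty.

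\textit{Charge on the uncovered sites.} Let $\mathcal F$ consist of the seed locations, the set $V$, and the occupations outside $V$. The growth never reads an occupation in $V$. Given $\mathcal F$, the uncovered parts of different cells are therefore independent. Each has the product law reweighted by $1-\rho\,\mathbf 1_{\text{good}}$, which expresses that its cell is not a seed. The remainder is not reweighted.

Fix a segment $J$, and put
\[
Y_J=\sum_{i\in J\cap V}(n_i-\nu_c),\qquad\zeta=\Lambda^3L^{-1/2}.
\]
Let $Y$ be the contribution of one cell to $Y_J$. Under the product law, $\EE e^{\zeta Y}=1+O(K\zeta^2)$. A good cell has excess at least $\sqrt K/5$. For a cell contained in $J\cap V$, this gives
\begin{equation}
\EE\big(e^{\zeta Y}\,|\,\mathcal F\big)\le\frac{1+O(K\zeta^2)-q\,(1+\zeta\sqrt K/5)}{1-q}\le1
\end{equation}
for large $L$, because $q\zeta\sqrt K\ge\Lambda K\zeta^2$.

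At most $2N_s+3$ other cells contribute, counting the remainder. On each of them, the conditional density relative to the product law is $1+O(\rho)$. Applying this to $e^{\zeta Y}-1$ gives
\[
\EE\big(e^{\zeta Y}\,|\,\mathcal F\big)\le1+O(K\zeta^2+\rho K\zeta)\le1+L^{-1+o(1)} .
\]
Under (i), we conclude that $\EE(e^{\zeta Y_J}\,|\,\mathcal F)\le2$. By Markov's inequality, $Y_J>\sqrt L/\Lambda$ has conditional probability at most $2e^{-\Lambda^2}$. There are at most $L^2$ segments. Except with probability $o(L^{-2})$, we thus also have:
\begin{enumerate}
\item[(iii)] $Y_J\le\sqrt L/\Lambda$ for every segment $J$.
\end{enumerate}

\textit{Near concavity.} Assume (i)--(iii). Let $\tilde f$ be obtained from $f$ by replacing it with its chord on each final segment. Its slope is $\sigma_I$ on a final segment $I$ and $E$ on $V$. The slope jumps by $a_I$ at the left end of $I$ and by $b_I$ at the right end.

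Since the growth has stopped, every jump in the interior of the chain is less than $2\Lambda^5$. For almost all $s<s'$, therefore,
\begin{align}
\tilde f'(s')-\tilde f'(s)&\le4\Lambda^5N_s+\sqrt L/\Lambda+2\Lambda^2\nonumber\\
&\le10\sqrt L/\Lambda .
\end{align}
The term $2\Lambda^2$ accounts for the two sites that contain $s$ and $s'$.

Finally, let $s$ be the midpoint of a site in $V$. The functions $\tilde f$ and $f$ agree at $0$, $s$, and $L$. Hence
\begin{align}
w(s)&=\frac{s(L-s)}L\left[\frac{\tilde f(L)-\tilde f(s)}{L-s}-\frac{\tilde f(s)}s\right]\nonumber\\
&\le\frac{10\,s(L-s)}{\sqrt L\,\Lambda}.
\end{align}
So (\ref{margin}) fails, which proves Lemma~\ref{lem:growth}. $\square$

\end{document}
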